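\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[width=5.65in,height=7.85in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\def\K{{\mathbb{K}}}
\def\CC{{\mathbb{C}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\oS{{\overline{S}}}
\def\oF{{\overline{F}}}
\def\pp{{\mathfrak p}}
\def\mm{{\mathfrak m}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tor}{Tor}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\title[Ziegler's conjecture on generic cuts]{A short proof of Ziegler's conjecture on generic cuts of arrangements}
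\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ziegler conjectured in 1989 that the logarithmic $1$-forms of a free arrangement restrict onto those of any generic cut of dimension at least three, with no change in the minimal number of generators. Abe and Denham proved this, along with an extension to arrangements of small projective dimension. We give a short proof of both results. We write down the minimal free resolution of the module of forms on the cut, check that it is exact away from the origin, and apply the acyclicity lemma.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a vector space of dimension $\ell$ over an arbitrary field $\K$. Write $S$ for its coordinate ring, $\mm$ for the graded maximal ideal of $S$, and $\Omega^i_V$ for the module of polynomial $i$-forms. An \textbf{arrangement} $\A$ is a finite set of linear hyperplanes $H=\ker\alpha_H$ in $V$. It is \textbf{essential} if the forms $\alpha_H$ span $V^*$. With $Q=Q(\A):=\prod_{H\in\A}\alpha_H$, its module of \textbf{logarithmic $1$-forms} is
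\begin{equation}\label{eq:def}
\Omega^1(\A):=\{\omega\in Q^{-1}\Omega^1_V \mid Q\omega\wedge d\alpha_H\in\alpha_H\Omega^2_V \text{ for all } H\in\A\}.
\end{equation}
We grade it so that differentials of linear forms have degree $0$. Thus it contains each $d\alpha_H/\alpha_H$ in degree $-1$. The arrangement is \textbf{free}, with exponents $(d_1,\ldots,d_\ell)$, if $\Omega^1(\A)\cong\bigoplus_{i=1}^\ell S[d_i]$.

A \textbf{flat} of $\A$ is an intersection of some of its hyperplanes, the empty intersection being $V$. We use the notion of genericity from \cite{AD}.

\begin{define}\label{def:generic}
Let $\A$ be essential. A subspace $X\subsetneq V$ of dimension $k$ is \textbf{generic} if
\[
\codim(X\cap Y)=\codim X+\codim Y
\]
for every flat $Y$ of codimension at most $k$. Equivalently, $X+Y=V$ for all such $Y$. We then call $\A\cap X:=\{H\cap X\mid H\in\A\}$ a \textbf{generic cut} of $\A$.
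\end{define}

For $k\geq2$ the subspaces $H\cap X$ are distinct hyperplanes of $X$, so $Q(\A\cap X)=Q(\A)|_X$. Pulling back the conditions in \eqref{eq:def} to $X$ shows that restriction of forms defines a map
\[
\res_X\colon\Omega^1(\A)\rightarrow\Omega^1(\A\cap X).
\]

\begin{conj}[{Ziegler \cite[Conjecture 7.3]{Z}}]\label{conj}
Suppose that $\A$ is essential and free, that $\ell\geq4$, and that $X$ is generic of dimension at least $3$. Then $\res_X$ is surjective, and $\Omega^1(\A)$ and $\Omega^1(\A\cap X)$ have the same minimal number of generators.
\end{conj}

The conjecture implies that such a cut is not free, a fact established separately by Yuzvinsky \cite{Yu}. The conjecture itself is the main theorem of Abe and Denham \cite[Theorem 3.1]{AD}, who also treat non-free arrangements with $\pd_S\Omega^1(\A)\leq\dim X-2$ \cite[Theorems 3.6 and 3.7]{AD}. They cut by one hyperplane $H$ at a time and pass through the larger arrangement $\A\cup\{H\}$. Their argument uses sheaf cohomology for two Euler sequences, Ziegler's Strong Preparation Lemma \cite{Z}, the structure theorem of \cite{AD2} for adding a hyperplane to a free arrangement, and Bath's regularity bound \cite{Ba}. (The same paper disproves another conjecture of Ziegler, on critical arrangements. That result is independent and is not discussed here.)

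The purpose of this note is to prove their theorems on generic cuts without those tools and without induction on the codimension. Let $y_1,\ldots,y_c$ be linear equations of $X$. Restriction obviously kills the multiples of each $y_j$ and of each $dy_j$. Away from the origin, $\A$ is locally a product in the directions normal to $X$, so restriction is onto and kills nothing else. The acyclicity lemma carries this statement across the origin. Finally, the identity
\[
d\alpha_H=\alpha_H\cdot\frac{d\alpha_H}{\alpha_H}
\]
shows that the $dy_j$ lie in $\mm\,\Omega^1(\A)$, so no minimal generator is lost. This identity takes the place of the regularity bound.

The outcome is Theorem~\ref{thm:main}, which gives the whole minimal free resolution of $\Omega^1(\A\cap X)$. Together with Corollary~\ref{cor:add}, it contains all of \cite[Theorems 3.1, 3.6 and 3.7]{AD}, and it replaces the bounds on projective dimension given there by exact values.

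Several of the ideas have earlier sources. The local product structure along a generic hyperplane is used in \cite[Proposition 3.4]{AD}, and again for derivations in \cite{AKP}. Our depth argument plays the part of the cohomology vanishing in those papers. The acyclicity lemma is due to Peskine and Szpiro \cite{PS}. For cuts of the coordinate arrangement, the resolution goes back to Ziegler \cite{Z} and Rose and Terao \cite{RT}; see also Dolgachev \cite{Do}. Over $\CC$, a generic cut of a free arrangement is an almost free divisor in the sense of Damon \cite{Da}. Mond \cite{Mo} studies such divisors by pulling back logarithmic forms and estimating depths. The complex free case of our argument is close to that work, and we claim no priority for the technique.

\section{Preliminaries}

We need two standard properties of logarithmic forms (compare \cite[Chapter 4]{OT}) and one lemma from commutative algebra. All three have short proofs, which we include. For a prime ideal $\pp\subset S$, put $\A_\pp:=\{H\in\A\mid\alpha_H\in\pp\}$.

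\begin{lemma}\label{lem:standard}~
\begin{itemize}
\item[(1)] For every prime $\pp$, we have $\Omega^1(\A)_\pp=\Omega^1(\A_\pp)_\pp$.
\item[(2)] Let $x_1,\ldots,x_k,y_1,\ldots,y_c$ be coordinates on $V$, and let $X$ be the subspace $y_1=\cdots=y_c=0$, with coordinate ring $\oS=\K[x_1,\ldots,x_k]$. If the equations of an arrangement $\B$ involve only the $x_i$, then
\[
\Omega^1(\B)=\bigl(S\otimes_{\oS}\Omega^1(\B\cap X)\bigr)\oplus\bigoplus_{j=1}^c S\,dy_j.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(1) The polynomial $f=Q(\A)/Q(\A_\pp)$ is not in $\pp$, and \eqref{eq:def} gives $f\,\Omega^1(\A)\subseteq\Omega^1(\A_\pp)\subseteq\Omega^1(\A)$.

(2) Write $Q(\B)\omega=\eta+\sum_j g_j\,dy_j$, where $\eta$ involves only the $dx_i$. The condition in \eqref{eq:def} for $H\in\B$ says that $\alpha_H$ divides $\eta\wedge d\alpha_H$ and every $g_j$. So the conditions on $g_j$ amount to $g_j/Q(\B)\in S$. Those on $\eta$ hold exactly when they hold for each coefficient of $\eta$ as a polynomial in $y_1,\ldots,y_c$.
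\end{proof}

For finitely generated graded modules over a polynomial ring, depth is taken at the graded maximal ideal, and $\depth 0=\infty$. A module of positive depth has no nonzero submodule of finite length. For a submodule $B\subseteq L$, we have the usual inequality \cite[Proposition 1.2.9]{BH}
\begin{equation}\label{eq:depth}
\depth(L/B)\geq\min\{\depth L,\ \depth B-1\}.
\end{equation}

\begin{lemma}[Acyclicity lemma, \cite{PS}]\label{lem:acyclic}
Let $0\to L_n\to\cdots\to L_1\to0$ be a complex of finitely generated graded modules over a polynomial ring. If its homology has finite length and $\depth L_i\geq i$ for all $i$, then it is exact.
\end{lemma}

\begin{proof}
Let $B_i\subseteq Z_i\subseteq L_i$ be the boundaries and cycles. Suppose that $i\geq1$ and $\depth B_i\geq i+1$, as is the case for $B_n=0$. By \eqref{eq:depth}, $\depth(L_i/B_i)\geq i\geq1$, so the finite length submodule $Z_i/B_i$ vanishes. Then $B_{i-1}\cong L_i/B_i$ has depth at least $i$, and descending induction finishes the proof.
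\end{proof}

\section{Generic cuts and Ziegler's conjecture}

Our goal is a new proof of the following result.

\begin{theorem}[Abe--Denham \cite{AD}]\label{thm:conj}
Conjecture~\ref{conj} holds.
\end{theorem}

It will be the free case of Theorem~\ref{thm:main}. From now on, $\A$ is essential and $X$ is a generic subspace of dimension $k\geq3$ and codimension $c\geq1$. Let $I=(y_1,\ldots,y_c)$ be the ideal of $X$, with the $y_j$ linear, and set
\[
\oS:=S/I,\qquad M:=\Omega^1(\A),\qquad N:=\Omega^1(\A\cap X).
\]
We first describe restriction away from the origin.

\begin{lemma}\label{lem:local}
Let $\pp\neq\mm$ be a prime of $S$ containing $I$. Then $\Tor_i^S(M,\oS)_\pp=0$ for $i>0$, and the complex
\[
0\rightarrow\oS^{\,c}\xrightarrow{(dy_1,\ldots,dy_c)}M/IM\xrightarrow{\ \res_X\ }N\rightarrow0
\]
is exact after localization at $\pp$.
\end{lemma}

\begin{proof}
Put $\B=\A_\pp$ and $Y=\bigcap_{H\in\B}H$. The $y_j$ and the $\alpha_H$ with $H\in\B$ all lie in $\pp$, so they do not span $V^*$. That is, $X\cap Y\neq0$. A flat of codimension at least $k$ lies in a flat of codimension exactly $k$, and the latter meets $X$ in $0$ by genericity. Hence $\codim Y<k$, and genericity gives $X+Y=V$.

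Choose a complement of $X$ inside $Y$, and a basis $x_1,\ldots,x_k$ of the linear forms vanishing on that complement. The $x_i$ and $y_j$ are coordinates on $V$, and the equations of $\B$ involve only the $x_i$. By Lemma~\ref{lem:standard}(1), applied to $\A$ and to $\A\cap X$, we may replace $M$ by $\Omega^1(\B)$ and $N$ by $\Omega^1(\B\cap X)$. By Lemma~\ref{lem:standard}(2),
\[
\Omega^1(\B)=P[y_1,\ldots,y_c],\quad\text{where}\quad
P=\Omega^1(\B\cap X)\oplus\bigoplus_{j=1}^c\oS\,dy_j.
\]
The $y_j$ form a regular sequence on this module, so the higher Tor modules vanish. Its quotient modulo $I$ is $P$, and $\res_X$ is the projection of $P$ onto the first summand.
\end{proof}

Let $F_\bullet\to M$ be a minimal graded free resolution, with differential $\partial$, and put $\oF_i:=F_i/IF_i$. Since $\A$ is essential, each $dy_j$ is a $\K$-linear combination of the forms $d\alpha_H=\alpha_H\cdot(d\alpha_H/\alpha_H)$, and so lies in $\mm M$. We may therefore choose lifts, homogeneous of degree $0$,
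\begin{equation}\label{eq:lift}
u_j\in\mm F_0\quad\text{with}\quad u_j\mapsto dy_j\qquad(1\leq j\leq c).
\end{equation}
They define a map $u\colon\oS^{\,c}\to\oF_0$.

\begin{theorem}\label{thm:main}
Suppose that $p:=\pd_S\Omega^1(\A)\leq k-2$. Then
\begin{equation}\label{eq:res}
\cdots\rightarrow\oF_3\xrightarrow{\ \partial\ }\oF_2\xrightarrow{(\partial,0)}\oF_1\oplus\oS^{\,c}\xrightarrow{\partial+u}\oF_0\xrightarrow{\ \varepsilon\ }N\rightarrow0
\end{equation}
is a minimal free resolution of $N=\Omega^1(\A\cap X)$ over $\oS$, where $\varepsilon$ is induced by $F_0\to M$ and $\res_X$. In particular:
\begin{itemize}
\item[(1)] $\res_X\colon M\to N$ is surjective, with kernel $IM+\sum_jS\,dy_j$;
\item[(2)] $\res_X$ takes each minimal set of homogeneous generators of $M$ to a minimal set of generators of $N$, of the same size;
\item[(3)] $\pd_{\oS}N=\max\{p,1\}$, so $\A\cap X$ is not free.
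\end{itemize}
\end{theorem}

\begin{proof}
The sequence \eqref{eq:res} is a complex because $\res_X(dy_j)=0$. Localize it at a prime $\pp\neq\mm$ containing $I$. By Lemma~\ref{lem:local}, the localization of $\oF_\bullet$ resolves $(M/IM)_\pp$, and $N_\pp$ is the quotient of $(M/IM)_\pp$ by a free submodule with basis $dy_1,\ldots,dy_c$. This gives exactness at $N$, at $\oF_0$, and at $\oF_i$ for $i\geq2$. At the remaining term, suppose that $\partial a+\sum_jb_ju_j=0$. Then $\sum_jb_j\,dy_j=0$ in $(M/IM)_\pp$. So all $b_j$ vanish, and $a$ is a cycle of $(\oF_\bullet)_\pp$, hence a boundary. Thus \eqref{eq:res} is exact away from the origin, and its homology has finite length.

Number the nonzero terms of \eqref{eq:res} from the right as $L_1=N$, $L_2=\oF_0$, and so on. There are $\max\{p,1\}+2$ of them, and this is at most $k$ because $p\leq k-2$ and $k\geq3$. The module $N$ is torsion-free over $\oS$, so it has depth at least $1$. The other terms are free over $\oS$, so they have depth $k$. By Lemma~\ref{lem:acyclic}, the complex is exact.

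It is minimal because $F_\bullet$ is minimal and $u_j\in\mm F_0$. Now (1) is exactness at $N$ and at $\oF_0$, while (2) and (3) follow from minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Take $p=0$ in Theorem~\ref{thm:main}. The map $\res_X$ is surjective, and both modules are minimally generated by $\ell$ elements.
\end{proof}

The statements of \cite[Theorem 3.6]{AD} about adding a generic hyperplane are not needed above, but they follow at once.

\begin{cor}\label{cor:add}
Let $\ell\geq4$, let $H=\ker y$ be a generic hyperplane, and put $\A^+:=\A\cup\{H\}$. Suppose that $p=\pd_S\Omega^1(\A)\leq\ell-3$. Then $dy/y$, together with any minimal set of homogeneous generators of $\Omega^1(\A)$, minimally generates $\Omega^1(\A^+)$. Moreover,
\[
\pd_S\Omega^1(\A^+)=\pd_{\oS}\Omega^1(\A\cap H)=\max\{p,1\}.
\]
\end{cor}

\begin{proof}
We apply Theorem~\ref{thm:main} with $X=H$ and $y_1=y$. Let $\omega\in\Omega^1(\A^+)$, and write $\omega=\sum_if_i\,dx_i+g\,dy$ in coordinates $x_1,\ldots,x_{\ell-1},y$. By \eqref{eq:def}, we have $y\omega\in M$, and no $f_i$ has a pole along $H$. Hence $\res_H(y\omega)=0$, and Theorem~\ref{thm:main}(1) gives $y\omega\in yM+S\,dy$. Therefore
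\[
\Omega^1(\A^+)=M+S\,\frac{dy}{y}.
\]
For $f\in S$, the form $f\,dy/y$ lies in $M$ exactly when $y$ divides $f$. So $\Omega^1(\A^+)$ is the quotient of $M\oplus S[1]$ by the free submodule generated by $(-dy,y)$, and it has the free resolution
\[
\cdots\rightarrow F_2\rightarrow F_1\oplus S\rightarrow F_0\oplus S[1]\rightarrow\Omega^1(\A^+)\rightarrow0,
\]
in which the generator of the new summand $S$ maps to $(-u_1,y)$. This resolution is minimal by \eqref{eq:lift}. Both assertions follow, using Theorem~\ref{thm:main}(3) for the cut.
\end{proof}

\begin{rem}
The hypotheses $k\geq3$ and $p\leq k-2$ serve to ensure that \eqref{eq:res} has at most $k$ nonzero terms, and neither can be omitted. For $k=2$, the module $N$ is free of rank $2$, while $M$ needs at least $\ell>2$ generators. An arrangement with $\ell=4$, $k=3$ and $p=2$ for which $\res_X$ is not surjective is given in \cite[Example 3.10]{AD}.
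\end{rem}

\begin{example}
If $\A$ is free with exponents $(d_1,\ldots,d_\ell)$, then \eqref{eq:res} reads
\[
0\rightarrow\oS^{\,\ell-k}\rightarrow\bigoplus_{i=1}^\ell\oS[d_i]\rightarrow\Omega^1(\A\cap X)\rightarrow0.
\]
The first map expresses the $dy_j$ in a basis of $\Omega^1(\A)$. For the coordinate arrangement all $d_i$ equal $1$, and we recover the resolution for a generic arrangement of $\ell$ hyperplanes in $\K^k$ from \cite{Z,RT}.
\end{example}

\end{document}
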